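\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\veps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Approximation schemes for the Potts model\\ in every fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
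\maketitle

\begin{abstract}
For every fixed $d$, we give a deterministic algorithm that finds a
$(1+\veps)$-approximate minimizer of the Potts energy on a $d$-dimensional grid
with $n$ vertices, $k$ labels and arbitrary nonnegative assignment costs, in time
$2^{(1/\veps)^{O(1)}}\, k^{O(\veps^{-d})}\, n^{O(1)}$.
The previous guarantee for $d\ge 3$ was the factor $2$ that holds in all graphs.

The algorithm also handles metric labeling with interactions of bounded range and
bounded ratio. It yields a polynomial-time approximation scheme for the discrete
piecewise-constant Mumford--Shah functional in every fixed dimension.
\end{abstract}

\section{Introduction}

In the metric labeling problem we are given a vertex set $V$ with pair weights
$w_{uv}\ge0$, a set $\Lambda$ of $k$ labels with a metric $\Delta$, and a cost
$c_a(v)\ge0$ for assigning label $a$ to vertex $v$. We seek a labeling
$f:V\to\Lambda$ that minimizes
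\[
\cost(f)=\sum_{v} c_{f(v)}(v)+\sum_{\{u,v\}} w_{uv}\,\Delta(f(u),f(v)).
\]
The \emph{Potts model} is the case in which distinct labels are at distance $1$.
In its main applications, image segmentation and lattice spin systems, $V$ is a
box of $n$ points in $\Z^d$, and the second sum measures the area of the surfaces
between the labels. We say that such a \emph{grid instance} has \emph{range} $R$ if
$w_{uv}=0$ whenever $\|u-v\|_\infty>R$. It has \emph{ratio} $W$ if, after scaling,
every term $w_{uv}\Delta(a,b)$ is at most $W$, and is at least $1$ when $u,v$ are
nearest neighbors and $a\ne b$. The standard Potts model has $R=W=1$.

With two labels the problem is a minimum cut \cite{GPS89}. For the Potts model with
many labels, Boykov, Veksler and Zabih \cite{BVZ01} and Kleinberg and Tardos
\cite{KT02} gave $2$-approximations. In general graphs this factor is optimal under
the Unique Games Conjecture \cite{MNRS08}. On grids and planar graphs one can
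delete a small fraction of the edges and solve the pieces exactly
\cite{JS06,FLM15}. That gives approximation schemes for the maximization form of
the problem, but its error is proportional to the total edge weight, which can be
far larger than the minimum cost. Related problems in the plane are better
understood. Planar multiway cut has a polynomial-time approximation scheme (PTAS)
\cite{BHKM12}, and the shortest fence separating polygons of $k$ colors can be
approximated within $2-\frac4{3k}$ \cite{AGLR19}. To our knowledge, no constant
below $2$ has been published for the Potts model on grids of any dimension $d\ge3$.

\paragraph{Our contribution.}
We show that the problem has a PTAS in all fixed dimensions.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $R\ge1$. Given $0<\veps<1$ and a $d$-dimensional grid instance of
range $R$ and ratio $W$, a labeling of cost at most $(1+\veps)\OPT$ can be computed
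deterministically with
\[
2^{(W/\veps)^{O(1)}}\cdot k^{O((W/\veps)^d)}\cdot n^{O(1)}
\]
arithmetic operations. The hidden constants depend only on $d$ and $R$.
\end{theorem}

For a fixed number of labels, the exponent of $n$ is thus independent of $\veps$.
Unless $\mathrm{P}=\mathrm{NP}$ there is no fully polynomial scheme, and the bound
on the ratio cannot be dropped when $d\ge3$ (Section~\ref{sec:final}).

We use the shifted dissection of Arora \cite{A98}. The obstacle is that a surface
meets the wall of a cell in a set of dimension $d-2$. There are $\Theta(\log n)$
levels, so rounding this set to a grid calls for a resolution of about $\log n$.
That leaves on the order of $\exp(\log^{d-2}n)$ possibilities, which is
superpolynomial from $d=4$ on. We instead guess the surface at a much coarser
resolution, and recover its fine position from the assignment costs. The
ingredients are as follows.

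\begin{itemize}
\item
We show that the boundary of any labeling is simple at most places and scales.
Thin parts and junctions of three labels have small size when summed over
\emph{all} scales. So do the assignment costs that lie inside a label and close to
its boundary, provided that they are suitably capped (Section~\ref{sec:boundary}).
\item
Suppose that a cube is dominated by two labels, one of which is expensive somewhere
nearby. We grow a coarse guess for this label, by a minimum cut, until it meets
places where the label is expensive. This gives a short list of candidates for each
cube, whose errors sum to $\veps\OPT$ over all scales (Section~\ref{sec:patterns}).
\item
If both labels are cheap, then the surface between them is not pinned down by the
costs. In this case one minimum cut solves the whole cell, apart from some holes of
small total area. A dynamic program combines the two cases (Section~\ref{sec:dp}).
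\end{itemize}

Several tools are borrowed. Counting short runs along lines, summed over scales,
follows the kinematic argument of Cheeger, Kleiner and Naor \cite{CKN11}. The
resulting bounds are packing conditions of the kind studied by David and Semmes
\cite{DS93}. Lemma~\ref{lem:boxing} is a local form of Gustin's boxing inequality
\cite{G60}. Cutting out an overloaded region at the price of its boundary is the
sparsity technique used for network design in \cite{BGK16,BG21}.

Theorem~\ref{thm:main} extends to continuous labels. Given rational data vectors
$y_v$, the discrete piecewise-constant Mumford--Shah functional \cite{MS89} of a
vector-valued function $g$ is
\[
\sum_v\|g(v)-y_v\|_2^2+\sum_{\{u,v\}}w_{uv}\,[g(u)\ne g(v)].
\]
Its minimizer is the $\ell_0$-penalized estimator of a piecewise-constant signal.
Fan and Guan \cite{FG18} approximate it using the algorithm of \cite{BVZ01}.

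\begin{theorem}\label{thm:ms}
For fixed $d$, $R$ and $W$, minimizing this functional on $d$-dimensional grids with
weights of range $R$ and ratio $W$ admits a PTAS. The dimension of the data vectors
is unrestricted.
\end{theorem}

\section{Preliminaries and notation}

We write $x\lesssim y$ or $x=O(y)$ if $x\le Cy$ for a constant $C$ that depends only
on $d$ and $R$. The volume of a set $X$ is $|X|$, and its \emph{density} in $S$ is
$|X\cap S|/|S|$. Directions $\theta$ carry the uniform probability measure on the
sphere. Null sets are ignored.

\paragraph{The instance.}
Suppose that we tile a larger box with mirror images of the instance, joining
adjacent copies by nearest-neighbor edges only. These edges get the weight of some
existing nearest-neighbor edge. A mirrored labeling cuts none of them, so $\OPT$ is
multiplied by the number of copies. An approximate solution of the tiled instance
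therefore restricts to an equally good solution on one of the copies. At polynomial
expense we may thus assume that $V\subset[0,2^{L-1})^d$ and that all sides of $V$ are
at least $2^{L-3}$, where $1\le L=O(\log n)$.

Fix an optimal labeling $f$, which is used only in the analysis. Extend $f$ and the
costs $c_a$ by reflections, first to $[0,2^{L-1})^d$ and then to $\Z^d$ with period
$2^L$. Unless stated otherwise, sums and integrals are over one period. Identify
$v\in\Z^d$ with the \emph{voxel} $v+[0,1)^d$, so that $f$ is defined on
$\mathbb R^d$, and let $X_a=f^{-1}(a)$. A \emph{cut face} is a facet shared by two
voxels with different labels, and a voxel that has one is a \emph{boundary voxel}.
Set
\[
\mu(v)=c_{f(v)}(v)+[v\text{ is a boundary voxel}],
\]
and let $\mu_a$ be the restriction of $\mu$ to $X_a$. The total mass $M$ of $\mu$
satisfies $M\lesssim\OPT$. There are $O(M)$ cut faces.

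\paragraph{Cubes.}
Cubes are axis-parallel. The side of a cube $Q$ is $\ell(Q)$, and its \emph{area} is
$A(Q)=\ell(Q)^{d-1}$. The concentric cube of side $j\ell(Q)$ is $jQ$. The
\emph{dyadic} cubes are the standard ones, of sides $1,2,\dots,2^L$. We use the
isoperimetric inequality in the following form.

\begin{lemma}\label{lem:iso}
Let $X$ be a union of voxels, and suppose that $X$ and its complement both have
density at least $\gamma$ in a cube $Q$. Every family of closed cubes that covers
the part of $\partial X$ in the interior of $Q$ has total area
$\gtrsim\gamma^2A(Q)$.
\end{lemma}

\begin{proof}
Choose $x,y\in Q$ independently and uniformly. The segment $xy$ meets $\partial X$
with probability at least $\gamma^2$. Given $x$, it meets a cube $S$ with
probability $\lesssim\min\{1,A(S)/\dist(x,S)^{d-1}\}$. The average of this bound
over $x$ is $\lesssim A(S)/A(Q)$.
\end{proof}

\paragraph{Content.}
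Let $\nu\ge0$ be a function on voxels. Its \emph{content} in a dyadic cube $Q$ is
\[
m_\nu(Q)=\min_{\cN}\Big\{\sum_{S\in\cN}A(S)+\nu\big(Q\setminus{\textstyle\bigcup}\cN\big)\Big\},
\]
where $\cN$ ranges over families of disjoint dyadic cubes contained in $Q$. We fix a
minimizer and call it the \emph{optimal cover}. Both are computed bottom-up, since
$m_\nu(Q)$ is the smaller of $A(Q)$ and the sum of $m_\nu$ over the children of $Q$.
For $\ell(Q)\ge2$, let $\loss_\nu(Q)\ge0$ be this sum minus $m_\nu(Q)$. The losses
telescope:
\begin{equation}\label{eq:loss}
\sum_Q\loss_\nu(Q)\le\sum_v\nu(v).
\end{equation}
For odd $j$, the cube $jQ$ consists of $j^d$ dyadic cubes of side $\ell(Q)$. We let
$m_\nu(jQ)$ be the sum of their contents, and its optimal cover be the union of
theirs.

\paragraph{Parameters.}
Let $\eta$ be a sufficiently small constant times $\veps/W$. Let $K$ be the least
power of two with $K\ge\eta^{-5d}\log_2^2(4L)$, and set
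\[
s=\lceil\log_2(KL)\rceil,\qquad \delta=\eta^{2d+1}/s .
\]
Since $s\lesssim\eta^{-1}\log_2(4L)$, we have
\begin{equation}\label{eq:param}
\frac{s}{\delta K}+\frac1{\eta^{3d+1}K}+\frac{2^{-K}L}{\eta^{2d}}\lesssim\eta,
\qquad 2^{-s}L\le\frac1K .
\end{equation}
We also use three constants that depend only on $d$. The first is
$\kappa_0=|\Ball(0,\frac12)|/8$. Then $\kappa_1$ is chosen sufficiently small, and
then $\kappa_2$ is chosen sufficiently small in terms of $\kappa_1$.

\section{The boundary of a labeling}\label{sec:boundary}

At any one scale, the cubes that see the boundary of $f$ can have total area
comparable to $M$. Summing over the scales would lose a factor $L$. In this section
we bound several kinds of irregularity without this loss.

\subsection{Short runs}

Let $\run(x,\theta)$ be the length of the maximal segment through $x$, parallel to
$\theta$, on which $f$ is constant. Let $\tau_r(x)$ be the measure of the directions
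with $\run(x,\theta)\le r$. Call $x$ \emph{$r$-solid} if $\tau_r(x)\le\kappa_2$, and
the average of $\tau_r$ over every ball centered at $x$ is also at most $\kappa_2$.
Let $T_r$ be the set of points that are not $r$-solid.

\begin{lemma}\label{lem:thin}
The following hold.
\begin{enumerate}
\item For every $\alpha>0$, summing over the powers of two $h$,
\[
\sum_h\frac1h\Big(|T_{\alpha h}|+\int\tau_{\alpha h}\Big)\lesssim\alpha M .
\]
\item If $\tau_r(x)\le\frac12$, then the label $f(x)$ has density at least $\frac14$
in $\Ball(x,\rho)$ for every $\rho\le r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta$. Along a line, the integral of $1/\run$ over a bounded run is $1$. Each
bounded run starts at a cut face, and the lines through a given face have measure at
most $1$. Hence $\int dx/\run(x,\theta)\lesssim M$. The sum of $1/h$ over the powers
of two with $\alpha h\ge\run(x,\theta)$ is at most $2\alpha/\run(x,\theta)$, which
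bounds the integrals in (i). The Hardy--Littlewood maximal inequality gives
$|T_r|\lesssim\int\tau_r$.

For (ii), if $\run(x,\theta)>r$, then the run extends from $x$ for a distance $r/2$
in one of the directions $\pm\theta$. So it does this in at least a quarter of all
directions.
\end{proof}

For a dyadic cube $Q$ of side $h$, let
$\thin(Q)=|T_{\eta h}\cap5Q|+\int_{5Q}\tau_{\eta h}$. Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:thin}
\sum_Q\thin(Q)/\ell(Q)\lesssim\eta M .
\end{equation}
The \emph{main labels} of $Q$ are the labels of the $\eta h$-solid points of $3Q$.
Each has density $\gtrsim\eta^d$ in $5Q$, so there are $O(\eta^{-d})$ of them.

\begin{definition}
A dyadic cube $Q$ of side $h$ is \emph{simple} if it has at most one main label. A
cube that is not simple is a \emph{junction} if the $\eta h$-solid points of $9Q$
carry at least three labels. Any other cube has exactly two main labels. It is
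\emph{heavy} if $m_{c_a}(9Q)>\delta A(Q)$ for a main label $a$, and \emph{light}
otherwise.
\end{definition}

If $Q$ is not simple, then Lemma~\ref{lem:iso} shows that $5Q$ contains
$\gtrsim\eta^{2d}A(Q)$ boundary voxels. Summing over the $L+1$ scales gives the crude
bound
\begin{equation}\label{eq:crude}
\sum_{Q\text{ not simple}}A(Q)\lesssim L\,\eta^{-2d}M .
\end{equation}
For junctions the factor $L$ disappears.

\begin{lemma}\label{lem:junction}
The junctions have total area $\lesssim\eta^{-3d}M$.
\end{lemma}

\begin{proof}
Call three collinear points \emph{bad} if the label of the middle one differs from
the labels of both ends. Let $x,y,z$ have distinct labels, and put $u=(x+y)/2$. We
claim that one of the triples
\[
(x,\,u,\,y),\qquad (z,\,u,\,4u-3z),\qquad (x,\,z,\,3z-2x),\qquad (4u-3z,\,y,\,3z-2x),
\]
or one of the triples obtained by exchanging $x$ and $y$, is bad. Suppose not. By
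the first triple and symmetry we may assume that $f(u)=f(x)$. The second triple then
gives $f(4u-3z)=f(x)$, and the third gives $f(3z-2x)=f(z)$. But $y$ is the midpoint
of these two points, so the fourth triple is bad.

Let $Q$ be a junction of side $h$, and choose $x,y,z\in11Q$ independently and
uniformly. Their labels are distinct with probability $\gtrsim\eta^{3d}$. In each
triple the middle point $v$ lies in $11Q$. The pair formed by $v$ and the vector from
$v$ to an end is the image of $(x,y,z)$ under a fixed surjective linear map. Hence
$v$ and the direction $\theta$ of the triple have joint density $\lesssim h^{-d}$. If
the triple is bad, then $\run(v,\theta)\le Ch$ for a constant $C$. Therefore
$\eta^{3d}h^d\lesssim\int_{11Q}\tau_{Ch}$. Divide by $h$, sum over $Q$, and apply
Lemma~\ref{lem:thin}(i).
\end{proof}

Next we show that from a solid point one can move straight into the interior of its
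label. Fix a label $a$ and write $X=X_a$. For $x\in X$, let $D(x)$ be the least
radius $\rho$ at which the complement of $X$ has density $\kappa_1$ in
$\Ball(x,\rho)$. For $x\notin X$, define $D(x)$ with the roles of $X$ and its
complement exchanged. If there is no such radius, $D(x)=\infty$.

\begin{lemma}\label{lem:cone}
There is a constant $C_0$ with the following property. Let $x\in X$ be $r$-solid,
with $D=D(x)$ finite. Then there is a set of directions of measure at least
$\kappa_1/2$ such that, for every $\theta$ in this set and every $\xi\ge0$ with
$2C_0(D+\xi)\le r$, the point $x+\xi\theta$ is the center of a ball
\begin{enumerate}
\item whose radius is between $D+\xi$ and $C_0(D+\xi)$, and
\item in which the complement of $X$ has density at most $8\kappa_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\Ball(x,D)$. Choose $u\in G\setminus X$ and $v\in G$ independently and
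uniformly. Say that $v$ \emph{fails} for $u$ if $v\notin X$, or if the run through
$v$ parallel to $v-u$ has length at most $r$. Given $v$, the direction of $v-u$ has
density $\lesssim1/\kappa_1$. As $x$ is solid, the probability of failure is at most
$\kappa_1+O(\kappa_2/\kappa_1)\le2\kappa_1$.

So for at least three quarters of the points $u$, at most an $8\kappa_1$ fraction of
$G$ fails. Put $C_0=(4/\kappa_1)^{1/d}$. At most a quarter of the points $u$ are
within distance $D/C_0$ of $x$, and we discard these. The remaining points $u$ have
density at least $\kappa_1/2$ in $G$, so their directions $\theta=(x-u)/\|x-u\|$
have measure at least $\kappa_1/2$.

Fix such a $u$, and dilate $G$ about $u$ by the factor $\lambda=1+\xi/\|x-u\|$. The
image is $\Ball(x+\xi\theta,\lambda D)$, whose radius satisfies (i). Suppose that $v$
does not fail. Its run lies in $X$, avoids $u$, and is longer than $r$. The image of
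$v$ lies beyond $v$, within distance $2\lambda D\le r$ of $u$, and so it belongs to
this run. This proves (ii).
\end{proof}

\subsection{Costs inside a label}

The algorithm knows $c_a$, but only $\mu_a$ is paid for by the optimum. The next
lemma shows that their contents are comparable wherever $a$ is in the majority.

\begin{lemma}\label{lem:boxing}
If $X_a$ has density at least $\frac12$ in a dyadic cube $P$, then
$m_{c_a}(23P)\lesssim m_{\mu_a}(23P)$.
\end{lemma}

\begin{proof}
Let $\sigma=m_{\mu_a}(23P)$, with optimal cover $\cN$. Let $\cS$ consist of $\cN$ and
the boundary voxels of $X_a$ in $23P$ that $\cN$ does not cover. Then $\cS$ has total
area at most $\sigma$, and its closed cubes cover $\partial X_a$ in the interior of
$23P$. The part of $X_a\cap23P$ outside $\cN$ has $c_a$-mass at most $\sigma$. It
therefore suffices to cover $23P\setminus X_a$ by cubes of side at least $1$ and total
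area $O(\sigma)$. Indeed, within $23P$ each of these can be replaced by $O(1)$ dyadic
cubes that are larger neither than it nor than $P$.

Take a voxel of $23P\setminus X_a$ and grow it continuously, through nested cubes,
into $23P$. At some moment $X_a$ has density exactly $\frac12 23^{-d}$ in the growing
cube. By Vitali's covering lemma, there are disjoint cubes $G$ of this kind such that
the cubes $5G$ cover $23P\setminus X_a$.

If $G$ meets a cube $S\in\cS$ with $\ell(S)\ge\ell(G)$, then $5G\subset7S$, and the
cubes $7S$ have total area $O(\sigma)$. Otherwise all members of $\cS$ that meet $G$
are smaller than $G$, and by Lemma~\ref{lem:iso} their total area is $\gtrsim A(G)$.
A cube meets only $O(1)$ disjoint larger cubes. So these $G$ also have total area
$O(\sigma)$.
\end{proof}

Call a dyadic cube $S$ \emph{$a$-pure} if $|3S\setminus X_a|\le\kappa_0|S|$. Call it
an \emph{$a$-Whitney cube} if it is $a$-pure and has a parent that is not. Such a
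cube lies essentially inside the label $a$, and has other labels nearby at its own
scale. Whitney cubes can be nested, so it matters that the next lemma uses content
rather than mass.

\begin{lemma}\label{lem:whitney}
$\displaystyle\sum_a\ \sum_{S\ a\text{-Whitney}}m_{\mu_a}(S)\lesssim M$.
\end{lemma}

\begin{proof}
Fix $a$, and call a cube \emph{fresh} if it is not $a$-pure but its parent is. Sum
$\loss_{\mu_a}$ over the impure cubes of side at least $2$. The content of a Whitney
cube appears with a plus sign. The content of an impure cube with an impure parent
cancels, or appears with a plus sign if the cube is a voxel. The only negative terms
left come from fresh cubes and from the cube of side $2^L$. By \eqref{eq:loss}, and
since content is at most area,
\[
\sum_{S\ a\text{-Whitney}}m_{\mu_a}(S)\le2\sum_v\mu_a(v)+\sum_{S\text{ fresh}}A(S).
\]

Let $S$ be fresh, with side $\ell$ and parent $S'$. For $y\in3S\setminus X_a$ we have
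$\Ball(y,\ell)\subset3S'$. If $\tau_{2\ell}(y)\le\frac12$, then
Lemma~\ref{lem:thin}(ii) gives $|3S'\setminus X_a|\ge2\kappa_0|S'|$, contrary to the
purity of $S'$. Hence $\int_{3S}\tau_{2\ell}\ge\kappa_0\ell^d/2$. A cube is pure for
at most one label, so it is also fresh for at most one. By Lemma~\ref{lem:thin}(i),
the fresh cubes of all labels together have area $O(M)$.
\end{proof}

\section{A short list of patterns}\label{sec:patterns}

A \emph{pattern} for a dyadic cube $Q$ is a labeling of the voxels of $3Q$. In this
section we compute a list of patterns for each $Q$, without knowing $f$. Let
$\err(Q)$ be the least number of voxels on which a pattern from the list differs
from $f$.

\begin{theorem}\label{thm:patterns}
For every dyadic cube one can compute a list of at most
$\Pi=k^{O(\eta^{-d})}\eta^{-O(K^d)}$ patterns, in polynomial time per pattern, such
that
\[
\sum_{Q\text{ not light}}\err(Q)/\ell(Q)\lesssim\eta M .
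\]
\end{theorem}

\subsection{Construction}

Let $Q$ have side $h$. Its \emph{pixels} are the dyadic cubes of side
$p=\max\{1,h/K\}$. Its \emph{fine cubes} are the dyadic cubes of side
$t=\max\{1,h/2^s\}\le p$. The list contains patterns of two kinds.

\paragraph{Pixel patterns.}
These are all patterns that are constant on pixels and use $O(\eta^{-d})$ labels.
The constant is the one in the bound on the number of main labels.

\paragraph{Cut patterns.}
If $h>K$, we add one pattern for each ordered pair of labels $a,b$ and each union
$Y$ of pixels of $5Q$.

The set $5Q\setminus3Q$ consists of $K$ layers of pixels. Let $\omega=1$ on $3Q$, and
let $\omega=2^{-i}$ on the $i$-th layer, counting outwards. Write
$|Z|_\omega=\int_Z\omega$. Call a fine cube $P$ \emph{blocked} if
\[
m_{c_a}(21P)\ge\delta'A(P),
\]
where $\delta'$ is a sufficiently small constant times $\delta$. Form a graph on the
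fine cubes of $5Q$ by joining $P$ and $P'$ when they share a facet. The edge has
weight zero if $P$ or $P'$ is blocked, and weight
$t^{d-1}\max\{\omega(P),\omega(P')\}$ otherwise. Among all unions $U$ of fine cubes
of $5Q$, minimize
\[
F(U)=p\cdot\cut(U)+|Y\setminus U|_\omega+\zeta\,|U\setminus Y|_\omega ,
\]
where $\zeta>0$ is a small constant fixed in Lemma~\ref{lem:cut}. This is a minimum
cut problem. The pattern has label $a$ on $U$ and label $b$ elsewhere.

The bound on the length of the list is immediate. It remains to bound the errors.

\subsection{The error in one cube}

Throughout this subsection, \emph{solid} means $\eta h$-solid.

\begin{lemma}\label{lem:pixel}
If $Q$ is simple or $h\le K$, then $\err(Q)\le\thin(Q)$. In every case,
$\err(Q)\lesssim\thin(Q)+h^d/(\eta K)$.
\end{lemma}

\begin{proof}
In the first case some pixel pattern is correct at all solid points.

Otherwise give each pixel the label of a uniformly random point in it. Seen from a
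point $x$ of the pixel, the direction to the random point has bounded density. So the
probability that $x$ is mislabeled is at most a constant times the measure of the
directions in which the run of $x$ ends within distance $\sqrt d\,p$. Runs of length
at most $\eta h$ contribute $O(\thin(Q))$ to the expected error. A line meets $3Q$ in
$O(1/\eta)$ longer runs, and each of them contributes length $O(p)$. Their total
contribution is $O(h^{d-1}p/\eta)$. Finally, replace every label that is not main by
a main label. This creates errors only at points that are not solid.
\end{proof}

Now let $Q$ be heavy with $h>K$. Let $a,b$ be its main labels, where
$m_{c_a}(9Q)>\delta A(Q)$. Write $X=X_a$, and let $X'$ be the union of the fine cubes
of $5Q$ in which $X$ has density at least $\frac12$. Two things can mislead the
minimum cut. First, the boundary of $X'$ may fail to be blocked, and we measure this
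by
\[
g(Q)=\cut(X').
\]
Second, there may be blocked cubes inside $X'$. Call a fine cube $P\subset X'$ an
\emph{obstacle} if $m_{c_a}(23P)\ge\delta'A(P)$, and every fine cube of $23P$ lies in
an $a$-Whitney cube of side at most $h$. Let $o(Q)$ be the total area of the
obstacles.

\begin{lemma}\label{lem:cut}
If $Q$ is heavy and $h>K$, then
\[
\err(Q)\lesssim p\,\big(g(Q)+o(Q)\big)+\thin(Q)+t\,\mu(7Q)+2^{-K}h^d .
\]
\end{lemma}

\begin{proof}
Let $Y$ be the union of the pixels of $5Q$ that contain no solid point outside $X$.
Let $U$ be the minimizer for $a,b,Y$. Every solid point of $3Q$ has label $a$ or $b$,
so it suffices to bound the $\omega$-volume of $X\triangle U$ within $5Q$. Write $g$
and $o$ for $g(Q)$ and $o(Q)$.

\emph{Exceptional points.}
Call $x\in5Q$ \emph{near} if $D(x)\le24\sqrt d\,t$. If $\kappa_1$ is small enough,
every point of $5Q$ in $X\triangle X'$ is near.

The near points have volume $\lesssim t\mu(7Q)$. Indeed, those with $D(x)<1$ are
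within distance $1$ of a cut face. For each of the others, Lemma~\ref{lem:iso} shows
that the cube circumscribing $\Ball(x,D(x))$ meets $\gtrsim D(x)^{d-1}$ boundary
voxels. By Vitali's lemma, a disjoint subfamily of these cubes has a constant
fraction of the volume of their union. A voxel meets $O(1)$ cubes of the subfamily,
and $D(x)\lesssim t$, so the bound follows.

Let $\beta$ be the volume of the points of $5Q$ that are near or not solid. Then
\[
\beta\lesssim\thin(Q)+t\mu(7Q),\qquad |(X\cap5Q)\triangle X'|\le\beta,\qquad
|Y\setminus X'|\le\beta .
\]

\emph{Two comparisons.}
We have $F(U)\le F(U\cap X')$ and $\cut(U\cap X')\le\cut(U)+g$. These give
$\zeta\,|U\setminus(X'\cup Y)|_\omega\le pg+\beta$, and hence
\begin{equation}\label{eq:outside}
|U\setminus X'|_\omega\le\beta+(pg+\beta)/\zeta .
\end{equation}
Let $Z=X'\setminus U$. From $F(U)\le F(X')$ and
$|X'\setminus Y|_\omega-|U\setminus Y|_\omega\le|Z\setminus Y|_\omega$ we get
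\begin{equation}\label{eq:inside}
p\cdot\cut(U)+|Y\setminus U|_\omega\le pg+\beta+\zeta\,|Z\setminus Y|_\omega .
\end{equation}
It remains to bound $|Z\setminus Y|_\omega$.

\emph{Segments into $Y$.}
Put $r=4\sqrt d\,p$. Call $x\in Z\setminus Y$ \emph{regular} if it is solid, is not
near, and is at distance more than $r$ from the boundary of $5Q$. The other points of
$Z\setminus Y$ have $\omega$-volume at most $\beta+O(2^{-K}h^d)$.

Let $x$ be regular. Then $x\in X$, and the pixel of $x$ contains a solid point
$u\notin X$. By Lemma~\ref{lem:thin}(ii) applied at $u$, the complement of $X$ has
density at least $2^{-d-2}$ in $\Ball(x,2\sqrt d\,p)$. Therefore
\[
24\sqrt d\,t<D(x)\le2\sqrt d\,p .
\]
Since $p=h/K$ is much smaller than $\eta h$, Lemma~\ref{lem:cone} applies for all
$\xi\le r$. Choose $\theta$ uniformly among the directions that it provides, choose
$\xi\in[r/2,r]$ uniformly, and put $y=x+\xi\theta$.

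We claim that $y\in Y$. Let $\Ball(y,\rho)$ be the ball given by
Lemma~\ref{lem:cone}. As $\rho\ge r/2$, the pixel of $y$ lies in $\Ball(y,\rho/2)$. A
solid point outside $X$ in this pixel would give the complement of $X$ density at
least $2^{-d-2}>8\kappa_1$ in $\Ball(y,\rho)$. This proves the claim.

Consequently either $y\in Y\setminus U$, or the segment $xy$ leaves $Z$. In the
second case it passes from a fine cube $P\subset Z$ to an adjacent fine cube $P'$
that is inside $U$ or outside $X'$. So the edge $PP'$ belongs to the cut of $U$ or to
the cut of $X'$.

\emph{If this edge has weight zero, then $P$ is an obstacle.}
One of $P,P'$ is blocked, so $m_{c_a}(23P)\ge\delta'A(P)$. Let $P''$ be a fine cube
of $23P$. Lemma~\ref{lem:cone} gives a ball centered at the crossing point, of radius
$\rho$ with $24\sqrt d\,t\le\rho\lesssim p$, in which the complement of $X$ has
density at most $8\kappa_1$. Let $S$ be the ancestor of $P''$ with
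$\rho/(8\sqrt d)<\ell(S)\le\rho/(4\sqrt d)$. Then $3S$ lies in this ball, so $S$ is
$a$-pure if $\kappa_1$ is small enough.

Now let $S'$ be the ancestor of $S$ whose side $\ell'$ is a large constant times $p$.
Then $\ell'\le\eta h$, and $3S'$ contains $\Ball(u,\ell'/2)$. By
Lemma~\ref{lem:thin}(ii), $|3S'\setminus X|\ge2\kappa_0|S'|$, so $S'$ is not
$a$-pure. Some cube between $S$ and $S'$ is therefore an $a$-Whitney cube, as
required.

\emph{Averaging.}
Let $\mathcal P$ consist of the obstacles, together with the endpoints of the edges
of positive weight in the cuts of $U$ and $X'$. We have shown that $y\in Y\setminus U$
or the segment $xy$ meets a cube of $\mathcal P$. The density of $\theta$ is bounded,
and the density of $y$ is $O(p^{-d})$. Hence every regular $x$ satisfies
\[
1\lesssim p^{-d}\,\big|(Y\setminus U)\cap\Ball(x,r)\big|
+\sum_{\substack{P\in\mathcal P\\ \dist(x,P)\le r}}
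\min\Big\{1,\frac{t^{d-1}}{\dist(x,P)^{d-1}}\Big\}.
\]
Multiply by $\omega(x)$ and integrate over the regular points. Over a distance $O(r)$
the weight $\omega$ changes by a bounded factor. So the first term contributes
$O(|Y\setminus U|_\omega)$, and a cube $P$ contributes $O(p\,t^{d-1}\omega(P))$. Thus,
for a constant $C_1$ that does not depend on $\zeta$,
\[
|Z\setminus Y|_\omega\le
C_1\big(|Y\setminus U|_\omega+p\cdot\cut(U)+pg+po+\beta+2^{-K}h^d\big).
\]
Set $\zeta=1/(2C_1)$ and substitute \eqref{eq:inside}. This gives
$|Z\setminus Y|_\omega\lesssim pg+po+\beta+2^{-K}h^d$. By \eqref{eq:inside}, the same
bound holds for $|Z\cap Y|_\omega\le|Y\setminus U|_\omega$. Together with
\eqref{eq:outside} and the bound on $\beta$, this proves the lemma.
\end{proof}

\subsection{Summing over the scales}

Each of $g$ and $o$ can be charged in such a way that only $s+1$ scales compete for
the same mass. The sums in the next two lemmas are over the heavy cubes of side
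greater than $K$.

\begin{lemma}\label{lem:g}
$\sum_Qg(Q)\lesssim sM$.
\end{lemma}

\begin{proof}
Let $e$ be a cut face and $a$ one of its two labels. Say that $(e,a)$ is \emph{loaded
at scale $\ell$} if there is a dyadic cube $S$ of side $\ell$ such that $e$ meets
$7S$ and $m_{c_a}(9S)>\delta A(S)$.

Consider an edge $PP'$ of positive weight in the cut of $X'$, for a heavy cube $Q$
with label $a$. We claim that there are $\gtrsim t^{d-1}$ faces $e$ of $\partial X_a$
inside $3P$ for which $(e,a)$ is not loaded at any scale $\ell\le t$.

Suppose that a face inside $3P$ is loaded through a cube $S$ of side at most $t$.
Then $9S\subset21P$. One of the $9^d$ cubes $S'$ that make up $9S$ has
$m_{c_a}(S')>9^{-d}\delta A(S')$, and the face meets $15S'$. Let $\cN$ be the optimal
cover for $m_{c_a}(21P)$. Let $\cS$ consist of $\cN$, together with the maximal cubes
$S'$ of this kind that lie in no member of $\cN$. The latter are disjoint, and $\cN$
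restricts to a cover of each of them, so their contents sum to at most
$m_{c_a}(21P)$. As $P$ is not blocked,
\[
\sum_{G\in\cS}A(G)\le(1+9^d/\delta)\,\delta'\,t^{d-1}.
\]
Every face inside $3P$ that is loaded at a scale at most $t$ lies in $17G$ for some
$G\in\cS$. Both $X_a$ and its complement have density at least $\frac12 3^{-d}$ in
$3P$. If $\delta'/\delta$ is a small enough constant, Lemma~\ref{lem:iso} shows that
$\gtrsim t^{d-1}$ faces are not covered by the cubes $17G$. This proves the claim.

Spread the weight of the edge, which is at most $t^{d-1}$, over these pairs $(e,a)$.
For a given $h$, each pair receives $O(1)$ in total. A charged pair is loaded at scale
$h$, through $Q$ itself. So the \emph{smallest} scale at which it is loaded lies in
$(t,h]$. Since $t\ge h/2^s$, this can happen for at most $s$ values of $h$.
\end{proof}

\begin{lemma}\label{lem:o}
$\sum_Qo(Q)\lesssim sM/\delta$.
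\end{lemma}

\begin{proof}
By Lemma~\ref{lem:boxing}, an obstacle $P$ satisfies
$\delta A(P)\lesssim m_{\mu_a}(23P)$. Fix $h$ and $a$, and sum this inequality over
the obstacles of all heavy cubes with this side and this label. A fine cube occurs
$O(1)$ times on the right, and only if it lies in an $a$-Whitney cube of side at most
$h$.

The contents of the fine cubes within a dyadic cube $S$ add up to $m_{\mu_a}(S)$ plus
the losses of the cubes within $S$ of side greater than $t$. Apply this to the maximal
$a$-Whitney cubes of side at most $h$. The sum on the right is then
\[
\lesssim\sum_{\substack{S\ a\text{-Whitney}\\ t\le\ell(S)\le h}}m_{\mu_a}(S)
+\sum_{t<\ell(S)\le h}\loss_{\mu_a}(S).
\]
A given $S$ occurs for at most $s+1$ values of $h$. Sum over $h$ and $a$, and use
Lemma~\ref{lem:whitney} and \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Apply Lemma~\ref{lem:cut} to the heavy cubes with $h>K$, and Lemma~\ref{lem:pixel} to
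the remaining cubes that are not light. Divide by $h$ and sum.

The terms $\thin(Q)$ contribute $O(\eta M)$ by \eqref{eq:thin}. The junctions
contribute a further $O(M/(\eta^{3d+1}K))$ by Lemma~\ref{lem:junction}. The terms $g$
and $o$ contribute $O(sM/(\delta K))$ by Lemmas~\ref{lem:g} and~\ref{lem:o}. The terms
$t\mu(7Q)$ contribute $O(M)$ times $\sum_{h>K}t/h\le2^{-s}L+1/K$. The terms
$2^{-K}h^d$ contribute $O(2^{-K}L\eta^{-2d}M)$ by \eqref{eq:crude}. Each of these is
$O(\eta M)$ by \eqref{eq:param}.
\end{proof}

\section{Dissection and dynamic programming}\label{sec:dp}

For a shift $z\in\{0,\dots,2^{L-1}-1\}^d$, the \emph{cells} are the dyadic cubes
translated by $-z$. The \emph{root} cell $[0,2^L)^d-z$ contains $V$. For a cell $B$,
let $Q(B)$ be the dyadic cube of the same side that contains the lowest corner of $B$.
Then $B\subset3Q(B)$, so the patterns of $Q(B)$ label $B$. The patterns do not depend
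on $z$.

The algorithm runs the following program for every shift and returns the cheapest
labeling found. In the analysis, $z$ is uniformly random.

\subsection{Dynamic program}

\paragraph{Subproblems.}
A \emph{port} of a cell $B$ is a pair $(v,u)$ with $v\in B\cap V$,
$u\in V\setminus B$ and $w_{uv}>0$. A \emph{configuration} $\phi$ gives each port
either a target label or no target. For a labeling $g$ of $B\cap V$, let
$\cost_B(g,\phi)$ be the cost of the vertices and pairs inside $B\cap V$, plus $W$ for
each port $(v,u)$ that has a target other than $g(v)$.

Call two distinct labels $a,b$ \emph{cheap} in $B$ if $m_{c_a}(3Q(B))$ and
$m_{c_b}(3Q(B))$ are both at most $\delta A(B)$. For such a pair, take each cube $S$ of
the two optimal covers, and mark the cells of side $\ell(S)$ in $B$ that meet $S$. The
maximal marked cells are the \emph{holes} of $B$. They are disjoint proper subcells of
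$B$, of total area $O(\delta A(B))$. On the rest of $B$, each of $c_a$ and $c_b$ sums
to at most $\delta A(B)$.

\paragraph{Recurrence.}
If $B$ is a voxel, let $\val(B,\phi)=\min_g\cost_B(g,\phi)$. Otherwise $\val(B,\phi)$
is the least value among the following options.
\begin{enumerate}
\item
\emph{Split}, using a pattern $\pi$ from the list of $Q(B)$. For each pair $u,v$ in
different children of $B$ with $w_{uv}>0$, pay $w_{uv}\Delta(\pi(u),\pi(v))$, and give
the ports $(u,v)$ and $(v,u)$ the targets $\pi(u)$ and $\pi(v)$. The other ports of the
children are as in $\phi$. Add the values of the children.
\item
\emph{Stop}, using a cheap pair $a,b$. Label the vertices of $B$ outside the holes by
$a$ and $b$, so as to minimize the cost of these vertices, the pairs among them, and
their ports. This is a minimum cut problem. Then, for each hole, pay $W$ per port of
the hole and add its value for the configuration without targets.
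\end{enumerate}
In a split, every labeling $g$ satisfies
\[
w_{uv}\Delta(g(u),g(v))\le w_{uv}\Delta(\pi(u),\pi(v))+W[g(u)\ne\pi(u)]+W[g(v)\ne\pi(v)].
\]
In a stop, each pair or port that leaves a hole is paid for in full. By induction, the
program produces a labeling $g$ with $\cost_B(g,\phi)\le\val(B,\phi)$. The root has no
ports, so its value bounds the cost of the output.

\paragraph{Running time.}
We evaluate only the configurations that arise from the root. Such a configuration of
$B$ is determined by the last hole on the path to $B$, together with the patterns used
by the ancestors that split a port of $B$. Each of these ancestors has a bisecting
hyperplane between the two ends of a port. There are at most $2dR$ possible
hyperplanes, and different ancestors have different bisecting hyperplanes. So a cell
has at most $(L+1)\Pi^{2dR}$ configurations, and the total time is
$\Pi^{O(1)}n^{O(1)}$. Finally,
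\[
K^d\log(1/\eta)\le\eta^{-O(1)}\log_2^{2d}(4L)\le\eta^{-O(1)}+\log_2^{4d}(4L)
\le\eta^{-O(1)}+O(\log n).
\]
This gives the running time in Theorem~\ref{thm:main}.

\subsection{Approximation guarantee}

We use $f$ to select one option at each cell. The root is exactly one period, and we
identify cells that differ by a period.

A cheap pair of $B$ is \emph{admissible} if it includes all main labels of $Q(B)$. Call
$B$ \emph{rich} if every family of subcells that covers the boundary voxels of $B$ has
total area at least $\gamma A(B)$. Here $\gamma$ is a sufficiently small constant times
$\eta^{2d}$.

Suppose that $Q=Q(B)$ is light, with main labels $a,b$. Every cell $B'$ of the same side
that meets $5Q$ has $3Q(B')\subset9Q$. So $a,b$ is admissible for all these cells,
including $B$. There are at most $6^d$ of them, and Lemma~\ref{lem:iso}, applied to
$X_a$ in $5Q$, shows that one of them is rich.

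Begin by visiting the root. At a visited cell $B$ of side at least $2$, do the
following.
\begin{itemize}
\item
If $Q(B)$ is light, or if $B$ is rich and has an admissible pair, then stop with an
admissible pair and visit the holes.
\item
Otherwise split with a fixed pattern that attains $\err(Q(B))$, and visit the children.
\end{itemize}
Let $\Sigma$ be the total area of the cells at which we stop.

\begin{lemma}\label{lem:stop}
$\E[\Sigma]\lesssim s\,\eta^{-2d}M$.
\end{lemma}

\begin{proof}
The holes of all stopped cells have total area $O(\delta\Sigma)$. The stopped cells,
each with its holes removed, are pairwise disjoint.

Let $B$ be a stopped cell of side $h$. Within distance $O(h)$ there is a rich cell $B'$
of side $h$ with an admissible pair. We take $B'=B$ if $B$ is rich. Otherwise $Q(B)$ is
light, and we use the observation above. Let $B_0$ be the smallest visited cell that
contains $B'$. We stop at $B_0$: if $B_0=B'$ this is the rule, and otherwise it follows
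from minimality. Also by minimality, $B'$ lies in no hole of $B_0$.

Suppose first that $\ell(B_0)\le2^sh$. The boundary voxels of $B'$ are covered by the
holes of $B_0$ inside $B'$ and the boundary voxels outside these holes. As $B'$ is rich,
\[
\gamma A(B)\le\mu\big(B'\setminus\text{holes of }B_0\big)
+\sum_{\text{holes }H\subset B'\text{ of }B_0}A(H).
\]
For each $B_0$ there are at most $s+1$ values of $h$. For each $h$ the cells $B'$ are
disjoint, and each serves $O(1)$ cells $B$. So these cells $B$ have total area
$\lesssim s\gamma^{-1}(M+\delta\Sigma)$.

Suppose next that $\ell(B_0)>2^sh$. Then $B'\ne B$, so $Q(B)$ is light. Since $B$ is
visited, it lies outside $B_0$ or inside a hole of $B_0$. Thus $B$ is within distance
$O(h)$ of the boundary of a cell $S$ with $\ell(S)\ge h$, where $S$ is either $B_0$ or
that hole.

If $\ell(S)\le2^sh$, then $S$ is a hole. For each of the $s+1$ possible values of $h$,
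the cells of side $h$ this close to the boundary of $S$ have total area $O(A(S))$. These
cells contribute $O(s\delta\Sigma)$ in all.

If $\ell(S)>2^sh$, then $Q(B)$ is within distance $O(h)$ of a wall of a cell of side
$2^sh\le2^{L-1}$. For a fixed dyadic cube this has probability $O(2^{-s})$. By
\eqref{eq:crude}, these cells have expected total area $O(2^{-s}L\eta^{-2d}M)$.

Adding the three cases, and using $s\gamma^{-1}\delta\lesssim\eta$ and $2^{-s}L\le1$, we
obtain
\[
\E[\Sigma]\lesssim s\,\eta^{-2d}M+\eta\,\E[\Sigma].
\]
For small $\eta$ the last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compare each selected option with $\cost_B(f,\phi)$, using $f$ in the subproblems
that the option creates. By induction, the value of the root is at most $\OPT$ plus the
sum of the resulting excesses over the visited cells.

Consider a split of a cell of side $h$ with pattern $\pi$. A separated pair has no
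excess if $\pi$ agrees with $f$ at both of its ends, and it has excess at most $3W$
otherwise. So the excess is $O(W)$ times the number of voxels where $\pi\ne f$ that lie
within distance $R$ of a wall of a cell of side $h/2$. A fixed voxel lies this close
with probability $O(1/h)$. The cube $Q(B)$ is not light, and its pattern was fixed
independently of $z$. By Theorem~\ref{thm:patterns}, the expected excess of all splits
is $O(W\eta M)$.

Now consider a stop at a cell $B$ of side $h$ with pair $a,b$. Choose $\lambda$
uniformly in $[0,\Delta(a,b))$. Outside the holes, let $g(v)=a$ if
$\Delta(a,f(v))\le\lambda$, and let $g(v)=b$ otherwise. By the triangle inequality,
\[
\E_\lambda\,\Delta(g(u),g(v))\le\big|\Delta(a,f(u))-\Delta(a,f(v))\big|
\le\Delta(f(u),f(v)).
\]
So for some $\lambda$ the pairs outside the holes cost no more under $g$ than under $f$.
The minimum cut does at least as well as this $g$.

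The assignment cost of $g$ is at most $2\delta A(B)$, and the ports of the holes cost
$O(W\delta A(B))$. Over all stopped cells, these terms have expectation
$O(W\delta\,\E[\Sigma])=O(W\eta M)$ by Lemma~\ref{lem:stop}.

Finally, a port $(v,u)$ of $B$ can cost more under $g$ than under $f$ only if
$f(v)\notin\{a,b\}$. Since the pair is admissible, the whole voxel $v$ then lies in
$T_{\eta h}$. Moreover $B$ is not the root, and $v$ is within distance $R$ of a wall of a
cell of side $h$, which has probability $O(1/h)$. By Lemma~\ref{lem:thin}(i), the
expected excess of all such ports is $O(W\eta M)$.

Thus the expected value of the root is at most $\OPT+O(W\eta M)$. Since
$M\lesssim\OPT$ and $\eta$ is a small constant times $\veps/W$, some shift gives a
labeling of cost at most $(1+\veps)\OPT$.
\end{proof}

\subsection{Continuous labels and lower bounds}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
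We use the sampling argument of Inaba, Katoh and Imai \cite{IKI94}. Let
$q=\lceil1/\veps\rceil$, and take as labels the at most $n^q$ averages of $q$ data
vectors, with repetitions allowed. Let $S$ be a level set of an optimal function, and let
$\bar y$ be the mean of its data. If $a$ is the average of $q$ independent uniform samples
from these data, then
\[
\E\sum_{v\in S}\|a-y_v\|_2^2=\Big(1+\frac1q\Big)\sum_{v\in S}\|\bar y-y_v\|_2^2 .
\]
No single value does better on $S$ than $\bar y$. So we can give each level set one of our
labels, increasing the data term by a factor of at most $1+\veps$ and separating no new
pair. Theorem~\ref{thm:main} with $c_a(v)=\|a-y_v\|_2^2$ now gives a
$(1+\veps)^2$-approximation.
\end{proof}

The two limitations mentioned in the introduction follow from routine reductions.

\paragraph{No fully polynomial scheme.}
Vertex cover is NP-hard in planar graphs of maximum degree three \cite{GJ77}. Draw such a
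graph in a planar grid of polynomial size \cite{V81}, and scale the drawing by three so
that it is an induced subgraph. We use unit weights, and forbid labels by polynomially
large costs. All grid points outside the drawing must take one extra label. The point of a
vertex $i$ may take label $i$ at cost $1$, or label $0$ for free. The interior points of
the path of an edge $ij$ may take $i$ or $j$ for free.

Such a path costs $2$ if both of its ends have label $0$, and $1$ otherwise. So $\OPT$ is
a known constant plus the size of a minimum vertex cover. It is a polynomially bounded
integer, and a fully polynomial scheme would compute it exactly.

\paragraph{Unbounded ratio.}
Take a graph on the vertices $1,\dots,N$, and consider the $N\times N\times2$ grid.
Represent vertex $i$ by row $i$ of the lower layer and column $i$ of the upper layer, tied
together by edges of very large weight. Represent an edge $ij$, with $i<j$, by the
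vertical edge at position $(i,j)$. Give all other edges weight zero, and fix the labels of
the terminals by assignment costs. This encodes three-terminal cut, which has no PTAS
unless $\mathrm{P}=\mathrm{NP}$ \cite{DJPSY94}.

\end{document}
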